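\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Minimax optimal diffusion models learned by gradient descent with pruning}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
We study the estimation of a distribution on an unknown $d^*$-dimensional manifold by a diffusion model, with the Wasserstein distance $W_2$ as error criterion. The denoiser is a single over-parametrized, randomly pruned deep network with logistic activation. All its weights are trained by gradient descent from a random initialization, and samples are generated by the usual discrete-time ancestral sampler. For a positive density of H\"older smoothness $p>0$, the estimate attains the minimax rate $n^{-(p+1)/(2p+d^*)}+n^{-1/2}$ up to a logarithmic factor. The width and the numbers of training and sampling steps are polynomial in the sample size $n$. The proof includes a $W_2$ bound for the sampler which is linear in the $L_2$ error of the denoiser and needs neither log-concavity nor a Lipschitz condition.

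\section{Introduction}

\subsection{Scope of this paper}

Diffusion models (cf.\ Ho, Jain and Abbeel (2020) and Song et al.\ (2021)) are a standard tool for generating images, audio and molecules. Oko, Akiyama and Suzuki (2023) showed that they can attain minimax rates of convergence, and Tang and Yang (2024) extended this to data on a manifold.

These theorems concern an exact minimizer of an empirical risk over sparse networks whose size is tuned to the sample size. No efficient method for computing this minimizer is known. In practice large networks are trained by gradient methods, and a sufficiently flexible model can minimize the denoising loss by reproducing the training points. This raises the question whether a diffusion model trained by gradient descent can attain the minimax rate. We show that it can.

\subsection{Diffusion models}

Let $X$ have distribution $\mu$ on $\R^d$, and let $Z$ be standard normal and independent of $X$. For a noise level $s>0$ consider the denoiser
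\[
y\mapsto \E\{Z\mid X+sZ=y\},
\]
which is $-s$ times the score of $X+sZ$. A diffusion model estimates this function at a decreasing sequence of noise levels by regressing artificial noise on noisy data. It then starts from pure noise and lowers the noise level in many small random steps. The distribution of the final point is the estimate of $\mu$.

\subsection{Estimation of a distribution on a manifold}

For $q\ge1$ let $W_q(\mu,\nu)$ be the infimum of $(\E\|X-X'\|^q)^{1/q}$ over all pairs with $X\sim\mu$ and $X'\sim\nu$. Suppose that $\mu$ has a $p$-smooth density, bounded away from zero, on a $d^*$-dimensional manifold. Up to logarithmic factors, the minimax rate for estimating $\mu$ from $n$ observations is then
\begin{equation}\label{rate}
n^{-\frac{p+1}{2p+d^*}}+n^{-\frac12}
\end{equation}
in both $W_1$ and $W_2$. See Niles-Weed and Berthet (2022) for the cube, and Divol (2022) and Tang and Yang (2023) for manifolds. Any distribution with $n$ atoms has distance at least of order $n^{-1/d^*}$ from $\mu$. So for $d^*\ge3$ a model which memorizes its training data cannot attain (\ref{rate}).

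\subsection{Main results}

Our starting point is an idea which Kohler, Krzy\.zak and Molinero R\"omer (2026) use for regression, building on earlier work of Kohler. A randomly pruned network of polynomial width contains many near copies of every small subnetwork, and this makes gradient descent succeed. At the same time it is close to a piecewise polynomial of degree of order $\log n$. Its complexity is therefore governed by the size of its input weights and by the number of cells which the data meet, and hardly at all by its width. This remains true for data in a thin tube around a manifold.

The inputs of a denoiser lie in such a tube, and its radius is the noise level. We rescale the input so that the cells follow the noise level down to the statistically optimal bandwidth. Our contributions are the following.

\begin{enumerate}
\item A diffusion model trained by gradient descent attains (\ref{rate}) up to a logarithmic factor, for every $p>0$ and every depth. The bound includes the approximation, generalization, optimization and discretization errors.
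\item The rate holds in $W_2$. For this we bound the $W_2$ error of the sampler by the $L_2$ errors of an arbitrary bounded denoiser.
\item Without any manifold or density assumption, the same method attains the $W_1$ rate given by the covering dimension of the support.
\end{enumerate}

\subsection{Discussion of related results}

For empirical risk minimizers, rates in $W_1$ of the form (\ref{rate}) go back to Oko, Akiyama and Suzuki (2023), Tang and Yang (2024) and Azangulov, Deligiannidis and Rousseau (2024). See also St\'ephanovitch, Aamari and Levrard (2025), Fu et al.\ (2026) and Bonis, Pham Ngoc and Tran (2026). Azangulov et al.\ obtain a much better dependence on the ambient dimension than we do. Chakraborty, Berthet and Bartlett (2026) prove rates in $W_q$ which depend on an intrinsic dimension but do not use smoothness of a density.

The closest work on training is Han, Razaviyayn and Xu (2024, revised 2026). They analyze gradient descent with early stopping for a ReLU network with one hidden layer. For compactly supported data they bound the score matching loss at noise levels above a threshold, with a rate which they identify as minimax optimal. Our question concerns the generated distribution, and (\ref{rate}) requires exploiting both the manifold and the smoothness of the density as the noise level tends to zero. He et al.\ (2026) study gradient descent for flow matching, and Urfin et al.\ (2026) study the onset of memorization during training. We know of no earlier proof of (\ref{rate}) for a diffusion model trained by gradient descent.

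Sampling bounds in $W_2$ usually assume log-concavity or Lipschitz-type conditions on the score; see Koike (2026) and the references there. We know of no earlier proof of (\ref{rate}) in $W_2$ for a diffusion model on a manifold, even with exact risk minimization.

Several ingredients of our proofs are borrowed. The dyadic blocks of noise levels come from Oko, Akiyama and Suzuki (2023), and the treatment of the discretization error follows Benton et al.\ (2024). Negative Sobolev norms are used as in Peyre (2018) and Divol (2022). Regularizing the denominator of a score is classical in empirical Bayes estimation (cf.\ Jiang and Zhang (2009)), and Tang and Yang (2024) also expand the score locally around the manifold. The integral representation by ridge functions goes back to Irie and Miyake (1988).

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the supremum norm. The operator $T_\beta$ truncates each coordinate to $[-\beta,\beta]$, and $\KL$ is the Kullback--Leibler divergence. Let $p=q+\alpha$ with $q\in\mathbb N_0$ and $\alpha\in(0,1]$. The $C^p$ norm of a function is the maximum of the supremum norms of its partial derivatives of order at most $q$ and the $\alpha$-H\"older constants of those of order $q$.

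The letter $c$ denotes positive constants which may change from line to line. They may depend on the fixed parameters $d,d^*,p,C,L,r,c_2$ and the manifold $\M$ introduced below, but not on $n$, on the noise level, or otherwise on $\mu$.

\subsection{Outline}

We define the estimate in Section \ref{sdef}, state the theorems in Section \ref{smain} and prove them in Section \ref{sproof}.

\section{Definition of the estimate}\label{sdef}

We observe $X_1,\dots,X_n$, where $n\ge3$. Given parameters $p\ge0$ and $d^*>0$, set
\[
\beta_n=\log n,\qquad h=n^{-1/(2p+d^*)},\qquad J=\lceil \tfrac32\log_2 n\rceil,\qquad K=nJ,
\]
and for $k=0,\dots,K$ set
\[
s_k=\sqrt n\cdot 2^{-k/n},\qquad b_k=\max\{s_k,h\},\qquad \rho_k=\max\{1,b_k^{-d^*}\}.
\]
The $s_k$ are the noise levels. They satisfy $1/(2n)\le s_K\le 1/n$ and $s_{k+1}^2=(1-\gamma)s_k^2$, where $\gamma=1-4^{-1/n}\le\min\{1/2,2/n\}$.

Let $\sigma(x)=1/(1+e^{-x})$. The network has $L\ge1$ hidden layers of width $r_n$. It is pruned before training: independently for each neuron $i$ of each layer $l\ge2$, we draw $r\ge1$ distinct parents $i_1,\dots,i_r$ uniformly from layer $l-1$ and delete all other incoming connections. For $u\in\R^{d+1}$ put
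\[
f^{(1)}_i(u)=\sigma(\langle\omega_i,u\rangle+\tau_i),\qquad
f^{(l)}_i(u)=\sigma\Big(\sum_{j=1}^r v^{(l)}_{i,j}f^{(l-1)}_{i_j}(u)+v^{(l)}_{i,0}\Big),
\]
\[
f_\bw(u)=\sum_{i=1}^{r_n}a_i\,f_i^{(L)}(u),\qquad a_i\in\R^d .
\]
We write $\bw=(\ba,\bv)$, where $\ba$ collects the outer weights $a_i$ and $\bv$ all other weights.

Initially $\ba^{(0)}=0$, and the other weights are independent and uniformly distributed:
\[
\omega_i\text{ on }[-A_n,A_n]^{d+1}\text{ with }A_n=(\log n)^3,\qquad
\tau_i\text{ on }[-n^2,n^2],\qquad v_{i,j}^{(l)}\text{ on }[-1,1].
\]

Let $Z_{i,k}$ be independent standard normal vectors conditioned to lie in $[-\beta_n,\beta_n]^d$. Data, training noise and initial network are independent. The network receives the rescaled noisy point and the index of the noise level, and it has to predict the noise:
\begin{equation}\label{loss}
F(\bw)=\frac1K\sum_{k=0}^{K-1}\frac1{\rho_k}\cdot\frac1n\sum_{i=1}^n
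\Big\|f_\bw\Big(\frac{X_i+s_kZ_{i,k}}{b_k},\,k\Big)-Z_{i,k}\Big\|^2 .
\end{equation}
We run gradient descent on all weights,
\[
\bw^{(t+1)}=\bw^{(t)}-\lambda\,\nabla F(\bw^{(t)})\quad(t=0,\dots,t_n-1),\qquad \lambda=r_n^{-2},
\]
and set $\hat z_k(y)=T_{\beta_n}f_{\bw^{(t_n)}}(y/b_k,k)$.

To generate a sample, draw $\hat Y_0$ from $N(0,s_0^2I)$ and compute
\begin{equation}\label{sampler}
\hat Y_{k+1}=\hat Y_k-\gamma s_k\hat z_k(\hat Y_k)+s_k\sqrt{\gamma(1-\gamma)}\,N_k\qquad(k=0,\dots,K-1)
\end{equation}
with independent standard normal vectors $N_k$. Our estimate $\hat\mu$ is the distribution of $T_1\hat Y_K$ given the trained network.

\section{Main results}\label{smain}

We use the following assumptions, where $C\ge1$.

\begin{itemize}
\item[(A1)] $X,X_1,\dots,X_n$ are independent with distribution $\mu$ on $[-1,1]^d$.
\item[(A2)] For every $\delta\in(0,1]$ the support of $\mu$ can be covered by $C\delta^{-d^*}$ balls of radius $\delta$.
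\item[(A3)] $\M\subseteq[-1,1]^d$ is a compact connected $C^\infty$ submanifold of dimension $d^*\ge1$ without boundary. The measure $\mu$ has a density $g\ge1/C$ with respect to the volume measure of $\M$, and $g$ extends to a function on $\R^d$ with $C^p$ norm at most $C$.
\end{itemize}
Note that (A3) implies (A2) with a constant depending on $\M$.

\begin{theorem}\label{th1}
Let $p>0$ and assume (A1) and (A3). Let $L,r\in\mathbb N$ be arbitrary, let $c_1=c_1(d,L,r)$ be sufficiently large, let $c_2\ge c_1$, and assume
\begin{equation}\label{par}
n^{c_1}\le r_n\le n^{c_2}\qquad\text{and}\qquad r_n^{5/4}\le t_n\le r_n^2 .
\end{equation}
Then the estimate of Section \ref{sdef} satisfies
\[
\E\, W_2^2(\hat\mu,\mu)\le c\,(\log n)^c\Big(n^{-\frac{2(p+1)}{2p+d^*}}+\frac1n\Big).
\]
\end{theorem}

The estimate does not use $\M$. The network has far more weights than (\ref{loss}) has terms, and training may be stopped anywhere in the range (\ref{par}).

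For the next results let $B$ be a Brownian motion in $\R^d$ independent of $X$, and set
\[
Y_k=X+B(s_k^2),\qquad Z_k=(Y_k-X)/s_k,\qquad z_k(y)=\E\{Z_k\mid Y_k=y\}.
\]

\begin{theorem}\label{th2}
Assume (A1), (A2) and (\ref{par}), and define the estimate with $p=0$. Then
\[
\E\,W_1^2(\hat\mu,\mu)\le c\,(\log n)^c\Big(n^{-2/d^*}+\frac1n\Big).
\]
Moreover, if $\hat\mu_j$ is the distribution of $\hat Y_{jn}$ given the network, then
\[
\E\,\KL(\PP_{Y_{jn}}\|\hat\mu_j)\le c\,(\log n)^c\,\rho_{jn}/n\qquad(j=1,\dots,J).
\]
\end{theorem}

Both theorems rest on the following bound, which does not involve neural networks.

\begin{theorem}\label{th3}
Let $\mu$ be a distribution on $[-1,1]^d$. Let $\hat z_k:\R^d\to[-\beta_n,\beta_n]^d$ be arbitrary measurable functions, and let $\hat\mu$ be the output distribution of the sampler (\ref{sampler}). Set
\[
R_k=\E\|\hat z_k(Y_k)-z_k(Y_k)\|^2,\qquad e_j=\frac1n\sum_{k=(j-1)n}^{jn-1}R_k,\qquad m_j=\min\{1,s_{(j-1)n}\}.
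\]
Then
\begin{equation}\label{stab}
W_q^2(\hat\mu,\mu)\le c\,(\log n)^3\sum_{j=1}^J m_j^2\Big(e_j+\frac1n\Big)
\end{equation}
holds for $q=1$. It also holds for $q=2$ if $\mu$ has a density with values in $[1/C,C]$ on a manifold $\M$ as in (A3).
\end{theorem}

\noindent\textbf{Remark 1.} Suppose $\mu$ on $[-1,1]^d$ has a Lebesgue density with bounded $C^{p'}(\R^d)$ norm, where $0<p'\le2$. Adding noise of level $s\le1$ changes $\mu$ by at most $cs^{p'}$ in total variation. Apply Theorem \ref{th2} with $d^*=d$ and stop the sampler at a level $s_{jn}\asymp n^{-1/(2p'+d)}$. Pinsker's inequality then gives the minimax total variation rate $n^{-p'/(2p'+d)}$ up to a logarithmic factor, with no lower bound on the density.

\medskip
\noindent\textbf{Remark 2.} The estimate uses $p$ and $d^*$. The exponent $c_1$ and the exponent of the logarithm are large and grow with $d$, so we make no claim about practical efficiency. As in the regression results on which we build, the proof uses only that the inner weights stay near their initial values. It does not show that training them is beneficial.

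\section{Proofs}\label{sproof}

We may assume that $n$ is large, since the remaining $n$ are covered by enlarging $c$. In Subsections \ref{sapp}--\ref{sden} we work under the assumptions of Theorem \ref{th1} or of Theorem \ref{th2}. Since $b_k\ge s_k\ge1/(2n)$, all training inputs lie in
\[
\mathcal U=[-3n,3n]^d\times\{0,\dots,K-1\}.
\]
We put $B_n=1+\sqrt{2d}\,\beta_n$ and $\mathcal W=\{\bw:\|\bw-\bw^{(0)}\|\le B_n\}$.

\subsection{Neural network approximation}\label{sapp}

We first approximate the denoiser by functions of bounded frequency, and then find these in the initial network. Let $\mathcal G$ be the set of functions $G:\R^d\to\R^d$ of the form
\[
G(u)=\int e^{\mathrm i\langle\omega,u\rangle}\,\nu(d\omega),
\]
where $\nu$ is a $\mathbb C^d$-valued measure on $[-(\log n)^2,(\log n)^2]^d$ with total variation at most $n^{d+3}$.

\begin{lemma}\label{le1}
For every $k<K$ there is $G_k\in\mathcal G$ with
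\[
\E\|G_k(Y_k/b_k)-z_k(Y_k)\|^2\le c\,\rho_k/n .
\]
\end{lemma}

\pf Write $s=s_k$. By Jensen's inequality $\E\|z_k(Y_k)\|^4\le c$. We distinguish three cases.

\emph{First case: $s\ge h$.} Here $b_k=s$. Set $\epsilon=n^{-d-2}$ and
\[
P(u)=\E\,e^{-\|u-X/s\|^2/2},\qquad N(u)=\E\{(u-X/s)e^{-\|u-X/s\|^2/2}\},\qquad H=\frac{N}{P+\epsilon}.
\]
The vector $U=Y_k/s$ has density $(2\pi)^{-d/2}P$, and $z_k(su)=N(u)/P(u)$. Hence
\[
\E\frac{\epsilon}{P(U)+\epsilon}\le\PP\{\|U\|_\infty>3n\}+\epsilon(6n)^d\le \frac c{n^2}.
\]
Since $z_k(su)-H(u)=z_k(su)\,\epsilon/(P(u)+\epsilon)$, the Cauchy--Schwarz inequality gives $\E\|H(U)-z_k(Y_k)\|^2\le c/n$.

The functions $P$ and $N$ are entire. Let $\theta=(2\log(4/\epsilon))^{-1/2}$ and $\|v\|\le\theta$. With $x=X/s$, the integrand of $P(u+\mathrm iv)$ is
\[
e^{\|v\|^2/2}\,e^{-\|u-x\|^2/2}\,e^{-\mathrm i\langle v,u-x\rangle}.
\]
If $\|u-x\|\le1/\theta$, its real part is positive. Otherwise its modulus is at most $\epsilon/2$. Thus $|P(u+\mathrm iv)+\epsilon|\ge\epsilon/2$.

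It follows that $H$ is holomorphic on this strip, has Gaussian decay in $u$, and satisfies $\int\|H(u+\mathrm iv)\|\,du\le c/\epsilon$. Shifting the contour bounds its Fourier transform at $\omega$ by $c\epsilon^{-1}e^{-\theta\|\omega\|}$. The integral of this bound is at most $n^{d+3}$. Its integral over $\|\omega\|_\infty>(\log n)^2$ is at most $1/n$, because $\theta(\log n)^2\ge c(\log n)^{3/2}$. We obtain $G_k$ by deleting these frequencies from $H$.

\emph{Second case: $s<h$ in Theorem \ref{th2}.} Here $\rho_k=n$, and $G_k=0$ will do.

\emph{Third case: $s<h$ in Theorem \ref{th1}.} Here $b_k=h$ and $\rho_k/n=h^{2p}$. Let $\pi(y)$ be the point of $\M$ nearest to $y$, which is a smooth function near $\M$. Cover $\M$ by finitely many small balls in $\R^d$, on each of which an orthonormal basis of the tangent space at $\pi(y)$ can be chosen smoothly in $y$. In this basis let $\Psi(y,v)$, $v\in\R^{d^*}$, be the Riemannian exponential map at $\pi(y)$, and let $\mathrm{Jac}(y,v)$ be its volume element.

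The function
\[
Q(y,v)=\|y-\Psi(y,v)\|^2-\|y-\pi(y)\|^2
\]
and its gradient in $v$ vanish at $v=0$. Its Hessian in $v$ is $2I$ if $v=0$ and $y\in\M$. By compactness we can choose first $\delta>0$ and then $\delta'>0$ such that the following holds whenever $\mathrm{dist}(y,\M)\le\delta'$.
\begin{itemize}
\item On $\{\|v\|\le\delta\}$ the map $\Psi(y,\cdot)$ is a diffeomorphism onto its image, and $Q(y,v)=v^TS(y,v)v$ with a smooth matrix $S\succeq I/2$.
\item For all $x\in\M$ outside $\Psi(y,\{\|v\|\le\delta/2\})$ we have $\|y-x\|^2-\|y-\pi(y)\|^2\ge c$.
\end{itemize}
Let $\chi:\R^{d^*}\to[0,1]$ be smooth and radial, equal to one for $\|v\|\le\delta/2$, and supported in $\{\|v\|<\delta\}$. Put
\[
w(y,\xi)=e^{-\xi^TS(y,s\xi)\xi/2}\,g(\Psi(y,s\xi))\,\mathrm{Jac}(y,s\xi)\,\chi(s\xi),
\]
\[
D_0(y)=\int w(y,\xi)\,d\xi,\qquad D_1(y)=\int\frac{\Psi(y,s\xi)-\pi(y)}{s}\,w(y,\xi)\,d\xi .
\]
These integrals do not depend on the basis, and $D_0\ge c$.

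Derivatives in $y$ of any fixed order are bounded by $c\|\xi\|^2$ for $\xi^TS(y,s\xi)\xi$, and by $c\|\xi\|$ for $(\Psi(y,s\xi)-\pi(y))/s$. So the $C^p$ norms in $y$ of both integrands are at most $c(1+\|\xi\|)^ce^{-\|\xi\|^2/4}$. Hence $D_1/D_0$ has $C^p$ norm at most $c$ on the tube of radius $\delta'$, uniformly in $s$.

In Bayes' formula for $\E\{X-\pi(y)\mid Y_k=y\}$, cancel the factor $e^{-\|y-\pi(y)\|^2/(2s^2)}$ and substitute $x=\Psi(y,s\xi)$. Up to errors of order $e^{-c/s^2}$, the numerator becomes $s^{d^*+1}D_1(y)$ and the denominator $s^{d^*}D_0(y)$. Thus, on the tube,
\[
z_k(y)=\frac{y-\pi(y)}s-\frac{D_1(y)}{D_0(y)}+O(h^p).
\]

Multiply $y-\pi(y)$ and $D_1/D_0$ by a fixed smooth cutoff which is supported in the tube and equals one on the tube of radius $\delta'/2$. Call the products $H_1$ and $H_2$. Let $\Phi$ be a real even Schwartz function whose Fourier transform is supported in $[-1,1]^d$ and equals one near zero, and set $\Phi_h=h^{-d}\Phi(\cdot/h)$. Since $\Phi$ has integral one and its higher moments vanish, Taylor's formula gives
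\[
\|H-H*\Phi_h\|_\infty\le c_t\,h^t\,\|H\|_{C^t}\qquad\text{for every }t>0 .
\]
We use $t=p$ for $H_2$ and $t=3p+d^*$ for $H_1$, and note that $h^{3p+d^*}/s\le2h^p$. Then
\[
G_k(u)=\big((H_1/s-H_2)*\Phi_h\big)(hu)
\]
satisfies $\|G_k(y/h)-z_k(y)\|\le ch^p$ on the smaller tube.

The frequencies of $G_k$ lie in $[-1,1]^d$ and have total mass at most $cs^{-1}h^{-d}\le n^{d+3}$, so $G_k\in\mathcal G$. Finally, $Y_k$ leaves the smaller tube with probability at most $ce^{-c/h^2}$. By the Cauchy--Schwarz inequality this event contributes at most $1/n$ to the error. \eop

\begin{lemma}\label{le2}
There is $c_3=c_3(d,L,r)$ with the following property. Let $G_0,\dots,G_{K-1}\in\mathcal G$ and $r_n\ge n^{c_3}$. With probability at least $1-n^{-2}$ over the pruning and initialization, there are outer weights $\ba^*$, depending only on the initial network and the $G_k$, such that
\[
\sup_{(u,k)\in\mathcal U}\|f_{(\ba^*,\bv^{(0)})}(u,k)-G_k(u)\|\le\frac1n
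\]
and
\begin{equation}\label{astar}
\sum_i\|a_i^*\|\le n^{c_3},\qquad \|\ba^*\|^2\le n^{c_3}/r_n .
\end{equation}
\end{lemma}

\pf In the \emph{first step} we derive an integral representation. The function
\[
G(u,t)=\sum_{k=0}^{K-1}G_k(u)\cdot\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i\xi(t-k)}d\xi
\]
satisfies $G(u,k)=G_k(u)$. Its frequencies have supremum norm at most $(\log n)^2$ and total mass at most $n^{d+5}$.

Let $\psi$ be the $L$-fold composition of $\sigma$, and put $\Delta(x)=\psi(x+1)-\psi(x)$. Then $0<\Delta(x)\le ce^{-|x|}$. By continuity there is a fixed $\xi_0\in(0,1]$ with $\zeta=\int\Delta(x)e^{-\mathrm i\xi_0x}dx\ne0$, and
\[
e^{\mathrm i\xi_0x}=\zeta^{-1}\int\Delta(x+\tau)e^{-\mathrm i\xi_0\tau}d\tau .
\]
Apply this with $x=\langle\omega/\xi_0,\bar u\rangle$, where $\omega$ is a frequency of $G$ and $\bar u\in\mathcal U$. We have $\|\omega/\xi_0\|_\infty\le A_n$ and $|x|\le n^2/4$. Restricting the integral to $|\tau|\le n^2/2$ therefore causes an error of at most $ce^{-n^2/4}$.

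Taking real parts, we obtain an $\R^d$-valued measure $\nu$ on $\Theta=[-A_n,A_n]^{d+1}\times[-n^2,n^2]$, with total variation $|\nu|\le n^{d+8}$, such that
\[
\Big\|G(\bar u)-\int\psi(\langle\omega,\bar u\rangle+\tau)\,\nu(d\omega,d\tau)\Big\|\le n^{-2}\qquad(\bar u\in\mathcal U).
\]

In the \emph{second step} we locate these ridge functions in the network. Let $\delta=n^{-d-12}$, and divide $\Theta$ into $N$ congruent boxes with sides at most $\delta$, where $N\le n^{(d+2)(d+15)}$. A neuron in the first layer has type $b$ if $(\omega_i,\tau_i)$ lies in box $b$. A neuron in a later layer has type $b$ if its first parent has type $b$, the weight on this parent lies in $[1-\delta,1]$, and its other $r$ weights lie in $[-\delta,\delta]$.

Since $\sigma$ is $1$-Lipschitz, a neuron of type $b$ in layer $L$ differs on $\mathcal U$ from $\psi(\langle\omega,\cdot\rangle+\tau)$ by at most
\[
\delta\,(3dn+K+1+L(r+1))\le\delta n^2
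\]
for all $(\omega,\tau)$ in box $b$.

Put $\alpha_l=(2N)^{-1}(\delta^{r+1}/4)^{l-1}$. The number of neurons of type $b$ in the first layer is binomial with mean $2\alpha_1r_n$. Given the earlier layers, if layer $l-1$ has at least $\alpha_{l-1}r_n$ neurons of type $b$, then their number in layer $l$ is binomial with mean at least $2\alpha_lr_n$. By Chernoff's inequality, every type occurs at least $\alpha_Lr_n$ times in layer $L$, except with probability $LNe^{-\alpha_Lr_n/4}$. This is at most $n^{-2}$ if $c_3$ is large.

On this event, distribute the mass $\nu(\text{box }b)$ equally over the outer weights of the neurons of type $b$, and set the remaining outer weights to zero. The total error is at most $n^{-2}+|\nu|\delta n^2\le1/n$. Moreover $\sum_i\|a_i^*\|\le|\nu|$ and $\|\ba^*\|^2\le|\nu|^2/(\alpha_Lr_n)$, which gives (\ref{astar}). \eop

\subsection{Neural network generalization}

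At noise level $k$ the rescaled noisy data lie in
\[
S_k=\{(x+s_kz)/b_k:\ x\in\mathrm{supp}\,\mu,\ \|z\|_\infty\le\beta_n\}.
\]
The next lemma adapts the piecewise Taylor argument of Kohler, Krzy\.zak and Molinero R\"omer (2026) to these sets. We replace their derivative estimates by a holomorphic extension.

\begin{lemma}\label{le3}
For every $k$ there is a nonrandom linear space $\mathcal V_k$ of real functions on $S_k$ with $\dim\mathcal V_k\le c(\log n)^c\rho_k$ such that, for all $\bw\in\mathcal W$, each coordinate of $f_\bw(\cdot,k)$ is within $n^{-2}$ of an element of $\mathcal V_k$, uniformly on $S_k$.
\end{lemma}

\pf On the strip $|\mathrm{Im}\,x|\le1$ we have $\mathrm{Re}\,e^{-x}>0$. Hence $|\sigma(x)|\le1$ and $|\sigma'(x)|=|\sigma(x)\sigma(-x)|\le1$ there, which implies $|\mathrm{Im}\,\sigma(x)|\le|\mathrm{Im}\,x|$.

For $\bw\in\mathcal W$ the coordinates of the $\omega_i$ are bounded by $2A_n$ and the $v_{i,j}^{(l)}$ by $2B_n$. Put
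\[
\theta=\big(2dA_n(2rB_n)^{L-1}\big)^{-1}.
\]
Let $u\in\mathbb C^d$ with $\|\mathrm{Im}\,u\|_\infty\le\theta$. Each neuron beyond the first layer has only $r$ parents. So, by induction, the argument of $\sigma$ in layer $l$ has imaginary part at most $(2rB_n)^{l-L}\le1$ in absolute value. Thus $f_i^{(L)}(\cdot,k)$ is holomorphic and bounded by one for such $u$.

Partition $\R^d$ into cubes of side $\theta$, and let $u$ lie in the cube with center $u_0$. Apply Cauchy's estimates to $x\mapsto f_i^{(L)}(u_0+x(u-u_0),k)$ on the disc $|x|\le2$. They show that the Taylor polynomial of degree $q$ around $u_0$ has error at most $2^{-q}$ at $u$. Since $\sum_i\|a_i\|\le B_n\sqrt{r_n}\le n^{c_2}$, the degree $q=\lceil(c_2+2)\log_2n\rceil$ gives accuracy $n^{-2}$ for $f_\bw$.

Let $\mathcal V_k$ consist of the piecewise polynomials of degree at most $q$ on the cubes which meet $S_k$. By (A2), the set $b_k^{-1}\,\mathrm{supp}\,\mu$ is covered by $c\rho_k$ unit balls. As $s_k\le b_k$, at most $c\rho_k(\beta_n/\theta)^d$ cubes meet $S_k$. Each contributes at most $(q+1)^d$ dimensions. \eop

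\subsection{Neural network optimization}

The following argument is a variant of the one used in the regression setting.

\begin{lemma}\label{le4}
For all values of the data, the noise and the initial network, $\bw^{(t_n)}\in\mathcal W$. If $\ba^*$ satisfies (\ref{astar}), then
\[
F(\bw^{(t_n)})\le F(\ba^*,\bv^{(0)})+1/n .
\]
\end{lemma}

\pf In the \emph{first step} we show that $F$ decreases and that the iterates stay in $\mathcal W$. Inputs in $\mathcal U$ have norm at most $n^2$, and each $f_i^{(L)}$ depends on a bounded number of weights. By the chain rule, its gradient and Hessian with respect to $\bv$ have norm at most $\Gamma=n^5$ on $\mathcal W$.

Using $\sum_i\|a_i\|\le B_n\sqrt{r_n}$, we see that each coordinate of $f_\bw$, its gradient and its Hessian with respect to $\bw$ are bounded by $3B_n\Gamma\sqrt{r_n}$ on $\mathcal W$. Hence
\[
\max\{\|\nabla F\|,\|\nabla^2F\|\}\le cB_n^2\Gamma^2r_n\le1/\lambda\qquad\text{on }\mathcal W,
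\]
provided $c_1\ge11$.

Suppose $t<t_n$ and $\|\bw^{(t')}-\bw^{(0)}\|\le B_n-1$ for all $t'\le t$. Each step from these points has length at most one, so it stays in $\mathcal W$, and Taylor's formula gives
\begin{equation}\label{desc}
F(\bw^{(t'+1)})\le F(\bw^{(t')})-\frac\lambda2\|\nabla F(\bw^{(t')})\|^2\qquad(t'\le t).
\end{equation}
With the Cauchy--Schwarz inequality and $F(\bw^{(0)})\le d\beta_n^2$ we get
\begin{equation}\label{move}
\|\bw^{(t+1)}-\bw^{(0)}\|^2\le(t+1)\lambda^2\sum_{t'\le t}\|\nabla F(\bw^{(t')})\|^2\le2d\beta_n^2(t+1)\lambda .
\end{equation}
The right-hand side is at most $(B_n-1)^2$, since $t_n\lambda\le1$. By induction, (\ref{desc}) and (\ref{move}) hold throughout training.

In the \emph{second step} we compare with $\ba^*$. Convexity of $F$ in $\ba$ and (\ref{desc}) yield
\begin{align*}
\|\ba^{(t+1)}-\ba^*\|^2&\le\|\ba^{(t)}-\ba^*\|^2-2\lambda\big(F(\bw^{(t)})-F(\ba^*,\bv^{(t)})\big)+\lambda^2\|\nabla F(\bw^{(t)})\|^2\\
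&\le\|\ba^{(t)}-\ba^*\|^2-2\lambda\big(F(\bw^{(t+1)})-F(\ba^*,\bv^{(t)})\big).
\end{align*}
Sum this over $t<t_0=\lceil r_n^{5/4}\rceil$. Since $t_0\le t_n$ and $F$ decreases along the iterates,
\[
F(\bw^{(t_n)})\le\max_{t<t_0}F(\ba^*,\bv^{(t)})+\frac{\|\ba^*\|^2}{2t_0\lambda}.
\]
The last term is at most $n^{c_3}r_n^{-1/4}$. For $t<t_0$, (\ref{move}) gives $\|\bv^{(t)}-\bv^{(0)}\|\le c\beta_nr_n^{-3/8}$, so by (\ref{astar})
\[
|F(\ba^*,\bv^{(t)})-F(\ba^*,\bv^{(0)})|\le c\,n^{2c_3}\,\Gamma\,\beta_n\,r_n^{-3/8}.
\]
Both errors are at most $1/(2n)$ if $c_1$ is large. \eop

\subsection{The error of the trained denoiser}\label{sden}

From now on $R_k$ and $e_j$ are computed conditionally on the trained network whenever $\hat z_k$ is random.

\begin{lemma}\label{le5}
The trained denoiser satisfies
\[
\frac1K\sum_{k=0}^{K-1}\frac{\E R_k}{\rho_k}\le\frac{c(\log n)^c}n .
\]
In particular, $\E e_j\le c(\log n)^c\rho_{jn}/n$ for $j=1,\dots,J$.
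\end{lemma}

\pf For $f:\R^d\to\R^d$ let
\[
\mathcal L_k(f)=\E\|f(Y_k/b_k)-Z_k\|^2 .
\]
Let $\mathcal L_k^*$ be its minimum, which is attained at $z_k(b_k\,\cdot)$. Let $\bar{\mathcal L}_k(f)$ be the same expectation with $Z_k$ conditioned on $[-\beta_n,\beta_n]^d$. It is minimized by a regression function $\bar z_k$ with values in this cube. Write $\bar{\mathcal E}_k(f)=\bar{\mathcal L}_k(f)-\bar{\mathcal L}_k(\bar z_k)$, and let $\hat{\mathcal E}_k(f)$ be its empirical version based on the $n$ training pairs at level $k$.

In the \emph{first step} we remove the effect of the conditioning. The excluded event has probability at most $2de^{-\beta_n^2/2}$. So $|\mathcal L_k(f)-\bar{\mathcal L}_k(f)|\le n^{-2}$ whenever $\sup_u\|f(u)\|\le n^{d+3}$. With $G_k$ from Lemma \ref{le1} this gives
\[
\mathcal L_k^*-n^{-2}\le\bar{\mathcal L}_k(\bar z_k)\le\bar{\mathcal L}_k(G_k)\le\mathcal L_k^*+c\rho_k/n .
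\]
Writing $\hat f_k=T_{\beta_n}f_{\bw^{(t_n)}}(\cdot,k)$, we conclude
\begin{equation}\label{cond}
R_k\le\bar{\mathcal E}_k(\hat f_k)+c\rho_k/n\qquad\text{and}\qquad\bar{\mathcal E}_k(G_k)\le c\rho_k/n .
\end{equation}

In the \emph{second step} we bound the generalization error. Theorems 9.4, 9.5 and 11.4 in Gy\"orfi et al.\ (2002) give the following. Consider $n$ independent, identically distributed pairs with a real response bounded by $\beta\ge1$, and a linear space $\mathcal V$ of functions. Let $\mathcal E$ be the excess $L_2$ risk over the regression function and $\hat{\mathcal E}$ its empirical version. Then for $x\ge1/n$
\[
\PP\Big\{\sup_{f\in T_\beta\mathcal V}\big(\mathcal E(f)-2\hat{\mathcal E}(f)\big)>x\Big\}
\le42\,(480e\beta^2n)^{2(\dim\mathcal V+1)}\exp\Big(-\frac{nx}{5136\beta^4}\Big).
\]
Integration bounds the expected supremum by $c\beta^4(\dim\mathcal V+1)\log(\beta n)/n$.

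We apply this to each coordinate with $\mathcal V=\mathcal V_k$. By Lemmas \ref{le3} and \ref{le4}, each coordinate of $\hat f_k$ is within $n^{-2}$ of $T_{\beta_n}\mathcal V_k$ on $S_k$. Passing to this approximation changes the risks by at most $c\beta_nn^{-2}$. Hence, conditionally on the initial network,
\begin{equation}\label{gen}
\E\,\bar{\mathcal E}_k(\hat f_k)\le2\,\E\,\hat{\mathcal E}_k(\hat f_k)+c(\log n)^c\rho_k/n .
\end{equation}

In the \emph{third step} we bound the empirical terms. Fix an initial network in the event of Lemma \ref{le2}, and put $f_k^*=f_{(\ba^*,\bv^{(0)})}(\cdot,k)$. Truncation does not increase the empirical risk, because the responses lie in $[-\beta_n,\beta_n]^d$. So Lemma \ref{le4} gives
\[
\frac1K\sum_k\frac{\hat{\mathcal E}_k(\hat f_k)}{\rho_k}\le\frac1K\sum_k\frac{\hat{\mathcal E}_k(f_k^*)}{\rho_k}+\frac1n .
\]
The function $f^*_k$ does not depend on the training pairs, and $\bar{\mathcal E}_k$ is a squared $L_2$ distance to $\bar z_k$. Therefore
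\[
\E\,\hat{\mathcal E}_k(f_k^*)=\bar{\mathcal E}_k(f_k^*)\le2\bar{\mathcal E}_k(G_k)+2n^{-2}\le c\rho_k/n .
\]
Together with (\ref{cond}) and (\ref{gen}) this proves the first claim on the event of Lemma \ref{le2}. Its complement has probability at most $n^{-2}$, and $R_k\le c\beta_n^2$ always holds.

The second claim follows because $K=nJ$ and $\rho_k$ is nondecreasing in $k$. \eop

\subsection{Proof of Theorem \ref{th3}}

The sequence $Y_0,\dots,Y_K,X$ is a Markov chain. We observe it at the times $jn$: put $V_j=Y_{jn}$ and $\hat V_j=\hat Y_{jn}$ for $j=1,\dots,J$, and let $V_0=\hat V_0$ be a constant dummy state. Let $P_j(v,\cdot)$ and $Q_j(v,\cdot)$ be the transition kernels of these two chains from index $j-1$ to $j$. Both have positive Lebesgue densities. Set
\[
\kappa_j=\E\,\KL\big(P_j(V_{j-1},\cdot)\,\|\,Q_j(V_{j-1},\cdot)\big).
\]
We need the following auxiliary result.

\begin{lemma}\label{le6}
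For $j=1,\dots,J$ we have $\kappa_j\le2e_j+9d/n$.
\end{lemma}

\pf Put $\vartheta_k=s_k^{-2}$ and $\mmse(\vartheta)=\E\|X-\E\{X\mid X+\vartheta^{-1/2}Z\}\|^2$. This function is nonincreasing and at most $d/\vartheta$. By Guo, Shamai and Verd\'u (2005), the mutual information $I(X;X+\vartheta^{-1/2}Z)$ has derivative $\mmse(\vartheta)/2$.

Given $X$ and $Y_k$, the vector $Y_{k+1}$ is normal with mean $Y_k-\gamma s_kZ_k$ and covariance $\gamma(1-\gamma)s_k^2I$. Its expected divergence from the transition (\ref{sampler}) started at $Y_k$ is
\[
\frac{\gamma}{2(1-\gamma)}\,\E\|Z_k-\hat z_k(Y_k)\|^2=\frac{\gamma}{2(1-\gamma)}\big(R_k+\vartheta_k\,\mmse(\vartheta_k)\big).
\]
If we condition on $Y_k$ only, the expected divergence decreases by
\[
I(X;Y_{k+1}\mid Y_k)=\frac12\int_{\vartheta_k}^{\vartheta_{k+1}}\mmse(\vartheta)\,d\vartheta\ge\frac{\gamma\vartheta_k}{2(1-\gamma)}\,\mmse(\vartheta_{k+1}).
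\]
So step $k$ contributes at most
\[
\frac2n\Big(R_k+\vartheta_k\big(\mmse(\vartheta_k)-\mmse(\vartheta_{k+1})\big)\Big).
\]
For $(j-1)n\le k<jn$ we have $\vartheta_k\le4\vartheta_{(j-1)n}$, and the sum over these $k$ telescopes to at most $2e_j+8d/n$. For $j=1$ we must add $\KL(\PP_{Y_0}\|N(0,s_0^2I))$, which by convexity is at most $d/(2n)$. The chain rule and the data processing inequality finish the proof. \eop

\noindent\textbf{Proof of Theorem \ref{th3}.} A direct coupling would let the sampler leave the true chain in block $j$ with probability $\sqrt{\kappa_j}$. This contributes $m_j^2\sqrt{\kappa_j}$ to $W_2^2$, whereas we need $m_j^2\kappa_j$. We therefore insert a third chain whose likelihood ratio with respect to the true chain is bounded.

In the \emph{first step} we construct this chain. Let $\ell_j(v,\cdot)$ be the density of $Q_j(v,\cdot)$ with respect to $P_j(v,\cdot)$, and let $\eta=1/J$. Omitting the argument $v$, set
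\[
\alpha_j=\int(\ell_j-1-\eta)_+\,dP_j,\qquad \delta_j=\int(1-\ell_j)_+\,dP_j=\int(\ell_j-1)_+\,dP_j\ge\alpha_j,
\]
\[
\tilde\ell_j=\min\{\ell_j,1+\eta\}+\frac{\alpha_j}{\delta_j}(1-\ell_j)_+\qquad(0/0=0).
\]
Then $\tilde\ell_jP_j$ is a probability kernel, and its total variation distance from $Q_j$ is $\alpha_j$. Also $\tilde\ell_j\le1+\eta$ and $|\tilde\ell_j-1|\le\min\{|\ell_j-1|,1\}$.

For $\ell\ge0$ we have the elementary inequalities
\[
\min\{|\ell-1|,1\}\le3\,|\sqrt\ell-1|,\qquad(\ell-1-\eta)_+\le\frac6\eta(\sqrt\ell-1)^2 .
\]
The second holds because $(\ell-1)/(\sqrt\ell-1)^2$ decreases for $\ell>1$ and is at most $6/\eta$ at $\ell=1+\eta$. Since $\int(\sqrt{\ell_j}-1)^2dP_j\le\KL(P_j\|Q_j)$, we get
\begin{equation}\label{hell}
\E\,\alpha_j(V_{j-1})\le6J\kappa_j,\qquad\E\big(\tilde\ell_j(V_{j-1},V_j)-1\big)^2\le9\kappa_j .
\end{equation}

Let $\tilde V_0,\dots,\tilde V_J$ be the chain with kernels $\tilde\ell_jP_j$, and draw $\tilde X$ from the distribution of $X$ given $V_J=\tilde V_J$. Put
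\[
\Lambda_j=\prod_{i\le j}\tilde\ell_i(V_{i-1},V_i)\le(1+1/J)^J\le e .
\]
The distribution of $(\tilde V_1,\dots,\tilde V_J,\tilde X)$ has density $\Lambda_J$ with respect to that of $(V_1,\dots,V_J,X)$. Let $\nu$ be the distribution of $\tilde X$.

In the \emph{second step} we show
\begin{equation}\label{part1}
W_2^2(\hat\mu,\nu)\le c(\log n)^3\Big(\sum_{j=1}^Jm_j^2\kappa_j+\frac1{n^2}\Big).
\end{equation}
Couple the transitions of $\hat V$ and $\tilde V$ maximally as long as the chains agree, and independently afterwards. Let $\tau$ be the first index at which they differ, with $\tau=J+1$ if there is none. By (\ref{hell}),
\[
\PP\{\tau=j\}\le\E\,\alpha_j(\tilde V_{j-1})\le6eJ\kappa_j\qquad(j\le J).
\]

After time $jn$, the drift terms in (\ref{sampler}) sum to at most $2\beta_ns_{jn}$ in each coordinate. The noise terms sum to a centered normal vector with coordinate variances at most $s_{jn}^2$. Furthermore, any event for $(\tilde V_j,\tilde X)$ has at most $e$ times its probability for $(V_j,X)$. Hence, outside an event of probability $cJe^{-\beta_n^2/2}\le n^{-2}$,
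\[
\|\hat V_J-\hat V_j\|_\infty\le3\beta_ns_{jn}\quad\text{and}\quad\|\tilde X-\tilde V_j\|_\infty\le\beta_ns_{jn}\qquad(j=1,\dots,J).
\]
If $\tau=j$, then $\hat V_{j-1}=\tilde V_{j-1}$. Since $\tilde X\in[-1,1]^d$, it follows that $\|T_1\hat V_J-\tilde X\|_\infty\le4\beta_nm_j$ outside the exceptional event, where $m_{J+1}=s_K\le1/n$. For $j=1$ this is trivial because $m_1=1$. Squaring and taking expectations gives (\ref{part1}).

In the \emph{third step} we compare $\nu$ and $\mu$ on a bounded measurable test function $\varphi$. Write $\tilde\ell_j$ for $\tilde\ell_j(V_{j-1},V_j)$. It has conditional mean one given $V_0,\dots,V_{j-1}$, so
\begin{align}
\int\varphi\,d(\nu-\mu)&=\sum_{j=1}^J\E\big\{\Lambda_{j-1}(\tilde\ell_j-1)\varphi(X)\big\}\nonumber\\
&=\sum_{j=1}^J\E\big\{\Lambda_{j-1}(\tilde\ell_j-1)\big(\varphi(X)-\E\{\varphi(X)\mid V_{j-1}\}\big)\big\}\nonumber\\
&\le3e\sum_{j=1}^J\sqrt{\kappa_j}\,\big(\E\,\Var(\varphi(X)\mid V_{j-1})\big)^{1/2}.\label{test}
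\end{align}
If $\varphi$ is $1$-Lipschitz, comparing $\varphi(X)$ with $\varphi(V_{j-1})$ or with $\varphi(0)$ bounds the expected conditional variance by $dm_j^2$. Kantorovich duality and the Cauchy--Schwarz inequality give
\[
W_1^2(\nu,\mu)\le cJ\sum_jm_j^2\kappa_j .
\]
With (\ref{part1}) and Lemma \ref{le6}, this proves (\ref{stab}) for $q=1$.

In the \emph{fourth step} we treat $q=2$. We use two known facts on the compact connected manifold $\M$, where geodesic and Euclidean distance are equivalent. First, by Theorem 1 in Peyre (2018),
\begin{equation}\label{peyre}
W_2(\nu,\mu)\le2\sup\Big\{\int\varphi\,d(\nu-\mu):\ \varphi\in C^1(\M),\ \int\|\nabla\varphi\|^2d\mu\le1\Big\}.
\end{equation}
Second, for each such $\varphi$ there is a function $H\ge0$ with $\int H^2d\mu\le c$ such that
\[
|\varphi(x)-\varphi(x')|\le\|x-x'\|\,(H(x)+H(x'))
\]
for all $x,x'$ outside a null set. One can take a multiple of the maximal function of $\|\nabla\varphi\|$; see Theorem 3.2 in Haj\l asz and Koskela (2000).

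Let $X'$ be a conditionally independent copy of $X$ given $V_{j-1}$. By symmetry,
\begin{equation}\label{var}
\E\,\Var(\varphi(X)\mid V_{j-1})=\tfrac12\E(\varphi(X)-\varphi(X'))^2\le2\,\E\{\|X-X'\|^2H(X)^2\}.
\end{equation}
We always have $\|X-X'\|^2\le4d$. For $j\ge2$ write $V=V_{j-1}=X+sZ$ with $s=s_{(j-1)n}$. Bayes' formula gives
\[
\E\big\{e^{\|V-X'\|^2/(2s^2)}\mid X,V\big\}=\Big(\int e^{-\|V-x\|^2/(2s^2)}\mu(dx)\Big)^{-1}\le\frac{e^{(\|Z\|+1)^2/2}}{\mu\{x:\|x-X\|\le s\}} .
\]
The last denominator is at least $c\min\{1,s\}^{d^*}\ge cn^{-d^*}$. By Jensen's inequality,
\[
\E\{\|V-X'\|^2\mid X,V\}\le s^2\big((\|Z\|+1)^2+c\log n\big).
\]
Consequently $\E\{\|X-X'\|^2\mid X\}\le cm_j^2\log n$ for all $j$, and (\ref{var}) is at most $cm_j^2\log n$.

Inserting this into (\ref{test}) and using (\ref{peyre}), we obtain
\[
W_2^2(\nu,\mu)\le cJ\log n\sum_jm_j^2\kappa_j .
\]
With (\ref{part1}) and Lemma \ref{le6}, this proves (\ref{stab}) for $q=2$. \eop

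\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Apply Theorem \ref{th3} conditionally on the trained network, with $q=2$ for Theorem \ref{th1} and $q=1$ for Theorem \ref{th2}. Taking expectations and using Lemma \ref{le5} gives
\[
\E\,W_q^2(\hat\mu,\mu)\le c(\log n)^c\sum_{j=1}^J\frac{m_j^2\rho_{jn}}n .
\]
We have $m_j\le2\min\{1,b_{jn}\}$ and $h\le\min\{1,b_{jn}\}\le1$. Since $1/n=h^{2p+d^*}$,
\[
\frac{m_j^2\rho_{jn}}n\le\frac4n\min\{1,b_{jn}\}^{2-d^*}\le\frac4n\max\{1,h^{2-d^*}\}=4\max\Big\{\frac1n,\,h^{2p+2}\Big\}.
\]
As $J\le c\log n$, both Wasserstein bounds follow.

Finally, the chain rule and the data processing inequality give $\KL(\PP_{Y_{jn}}\|\hat\mu_j)\le\sum_{i\le j}\kappa_i$. Lemmas \ref{le5} and \ref{le6} and the monotonicity of $\rho_k$ yield the second assertion of Theorem \ref{th2}. \eop

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

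Azangulov, I., Deligiannidis, G. and Rousseau, J. (2024). Convergence of diffusion models under the manifold hypothesis in high-dimensions. arXiv:2409.18804.

Benton, J., De Bortoli, V., Doucet, A. and Deligiannidis, G. (2024). Nearly $d$-linear convergence bounds for diffusion models via stochastic localization. \emph{ICLR}.

Bonis, T., Pham Ngoc, T. M. and Tran, V. C. (2026). Optimal score function estimation via derivatives constraints. arXiv:2606.19084.

Chakraborty, S., Berthet, Q. and Bartlett, P. L. (2026). Generalization properties of score-matching diffusion models for intrinsically low-dimensional data. arXiv:2603.03700.

Divol, V. (2022). Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields} 183.

Fu, G., Suzuki, T., Lee, W. S. and Nitanda, A. (2026). Intrinsic Wasserstein rates for score-based generative models on smooth manifolds. arXiv:2605.15822.

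Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.

Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

Haj\l asz, P. and Koskela, P. (2000). Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145.

Han, Y., Razaviyayn, M. and Xu, R. (2024, revised 2026). Neural network-based score estimation in diffusion models: optimization and generalization. arXiv:2401.15604.

He, Y., Yin, Q., Cao, Y., Fan, J. and Liu, H. (2026). A theory on flow matching with neural networks. arXiv:2606.10089.

Ho, J., Jain, A. and Abbeel, P. (2020). Denoising diffusion probabilistic models. \emph{NeurIPS}.

Irie, B. and Miyake, S. (1988). Capabilities of three-layered perceptrons. \emph{IEEE Int. Conf. on Neural Networks}.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37.

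Kohler, M., Krzy\.zak, A. and Molinero R\"omer, V. (2026). Learning of deep neural network regression estimates using gradient descent with pruning. arXiv:2608.25743.

Koike, Y. (2026). Wasserstein bounds for denoising diffusion probabilistic models via the F\"ollmer process. arXiv:2605.18069.

Niles-Weed, J. and Berthet, Q. (2022). Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.} 50.

Oko, K., Akiyama, S. and Suzuki, T. (2023). Diffusion models are minimax optimal distribution estimators. \emph{ICML}.

Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24.

Song, Y., Sohl-Dickstein, J., Kingma, D. P., Kumar, A., Ermon, S. and Poole, B. (2021). Score-based generative modeling through stochastic differential equations. \emph{ICLR}.

St\'ephanovitch, A., Aamari, E. and Levrard, C. (2025). Generalization bounds for score-based generative models: a synthetic proof. Preprint.

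Tang, R. and Yang, Y. (2023). Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \emph{Ann. Statist.} 51.

Tang, R. and Yang, Y. (2024). Adaptivity of diffusion models to manifold structures. \emph{AISTATS}.

Urfin, R., Bonnaire, T., Biroli, G. and M\'ezard, M. (2026). First learn, then memorize: the spectral bias of diffusion models. arXiv:2609.35377.

\endgroup
\end{document}
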